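\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Lin}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\ph}{\varphi}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{Bilinear classification in Cartesian differential categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coKleisli category of a tensor differential category is a Cartesian differential category. Blute, Cockett and Seely proved a partial converse: if the linear maps of a Cartesian differential category are strongly and persistently classified, and linear idempotents split, then the linear maps form a tensor differential category with a storage modality. They left open the problem of recognizing the coKleisli categories of arbitrary tensor differential categories.

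This paper gives a necessary and sufficient condition. It rests on one universal property, bilinear classification, which says that a map linear in one of its two arguments extends uniquely to a bilinear map. When linear idempotents split, this property alone makes the linear maps a tensor differential category, whose modality need not be a storage modality. When linear maps have equalizers, it characterizes the coKleisli categories of all tensor differential categories. In general the property must be asked of a monoidal subcategory of the linear maps, and examples show why.

We also prove, for every modality, that the interchange rule is necessary for the coKleisli category to be a Cartesian differential category, and that the rule does not follow from the other axioms.
\end{abstract}

\section{Introduction}

Differentiation can be axiomatized in a category in two ways. In a tensor differential category \cite{diffl} the maps are thought of as linear, and a smooth map from $A$ to $B$ is a map $SA\to B$, where $S$ is a comonad called the modality. In a Cartesian differential category \cite{CartDiff} the smooth maps are primitive, and the linear maps are those which are their own derivative. The coKleisli construction leads from the first kind of category to the second. This paper determines when one can go back.

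The question was raised by Blute, Cockett and Seely in \cite{storage}. Their main theorem assumes that the linear maps are \emph{strongly and persistently classified}. This means that there are maps $\ph\colon A\to SA$ along which every map $B\x A\to Z$ extends uniquely to a map $B\x SA\to Z$ linear in $SA$, and that this extension preserves linearity in the other arguments. If also linear idempotents split, they show that the linear maps form a tensor differential category satisfying the interchange rule.

The modality so obtained is always a \emph{storage} modality: it has the Seely isomorphisms $S(A\x B)\cong SA\ox SB$ and $S0\cong I$. Many modalities do not \cite{revisited}, among them the free $C^\infty$-ring modality, which describes ordinary smooth functions \cite{smooth}. As its authors point out, the theorem of \cite{storage} therefore leaves the general question open. It also gives only a partial answer to a second question of theirs, whether the interchange rule is needed for the coKleisli category to be a Cartesian differential category.

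Later work has approached the subject from other sides. Garner and Lemay \cite{GL} embedded every small Cartesian differential category fully in the coKleisli category of a storage modality; this does not say which ones \emph{are} coKleisli categories. Ikonicoff and Lemay \cite{IL} characterized the coKleisli categories of Cartesian differential comonads, a wider class of comonads which involves no tensor product. Koleilat \cite{Kol} recovers differential structure from a monoidal adjunction, a setting in which the Seely isomorphisms are built in. We know of no earlier characterization for tensor differential categories without storage.

Our starting point is that strong classification asks for more than is used. As in \cite{storage}, the deriving transformation should be a bilinear extension of the derivative $D\ph\colon A\x A\to SA$, and this derivative is already linear in its first argument. So we ask only that maps $B\x A\to Z$ which are \emph{linear in $B$} have unique bilinear extensions. We call this \emph{bilinear classification}. The main result, Theorem \ref{main}, says the following about a Cartesian differential category $\X$.
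\begin{itemize}
\item If $\X$ has bilinear classification and linear idempotents split, its linear maps form a tensor differential category with coKleisli category $\X$. The modality has $S0\cong I$, and it is a storage modality exactly when the classification is strong. Persistence is automatic.
\item If $\X$ has linear equalizers, it is the coKleisli category of a tensor differential category, of any kind, if and only if it has bilinear classification.
\item With no hypothesis, $\X$ is such a coKleisli category if and only if bilinear maps are represented by a tensor product and the extension property holds for some additive monoidal subcategory of the linear maps. We call such a subcategory a \emph{classified form}.
\end{itemize}
The last condition involves a choice, and one would prefer a universal property in $\X$ itself. However, bilinear classification is not necessary in general, and its existence half is not sufficient (Example \ref{ex:forms}).

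Section \ref{sec:bc} develops bilinear classification inside a Cartesian differential category. Section \ref{sec:forms} passes between forms and tensor differential categories. Section \ref{sec:main} proves the main theorem, separates its hypotheses by examples, and settles the question about the interchange rule. We keep the terminology of \cite{storage}, but write composition in applicative order, using $\circ$.

\section{Bilinear classification}\label{sec:bc}

Throughout, $\X$ is a Cartesian differential category and $0$ is its terminal object. The aim of this section is to show that bilinear classification, which does not mention a tensor product, produces one once linear idempotents split.

\subsection{Linear variables}

Each $f\colon A\to B$ has a derivative $Df\colon A\x A\to B$, whose first argument is the direction. We use the term logic of \cite[\S4]{CartDiff}: a term denotes a map out of the product of the types of its variables, and substitution is composition. If $t=f(x,c)$, where $c$ collects the other variables, put
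\[\partial_x t[v]=Df((v,0),(x,c)).\]
The axioms of a Cartesian differential category give the following rules, in which $v$ and $w$ are fresh variables.
\begin{enumerate}[{\bf [D.1]}]
\item $\partial_x t[v]$ is additive in $t$ and in $v$. It is $v$ if $t=x$, and $0$ if $x$ does not occur in $t$.
\item $\partial_x f(t_1,\dots,t_n)[v]=\sum_i Df\bigl((0,\dots,\partial_x t_i[v],\dots,0),(t_1,\dots,t_n)\bigr)$.
\item $\partial_v(\partial_x t[v])[w]=\partial_x t[w]$.
\item $\partial_y(\partial_x t[v])[w]=\partial_x(\partial_y t[w])[v]$, whether or not $x$ and $y$ are distinct.
\end{enumerate}

The term $t=f(x,c)$ is {\bf linear in $x$} if $\partial_x t[v]=f(v,c)$. A map is {\bf bilinear} or {\bf trilinear} if it is linear in each of its two or three arguments separately. The {\bf linearization} of $t$ in $x$ is
\[\Lambda_x t=Df((x,0),(0,c)).\]
Linearization is studied in \cite{CL}. We need only these standard facts.

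\begin{lemma}\label{lin}~
\begin{enumerate}[(i)]
\item $\Lambda_x t$ is linear in $x$, and $t$ is linear in $x$ if and only if $\Lambda_x t=t$. In that case $t$ is additive in $x$.
\item $\Lambda_x$ commutes with substituting, for the other variables, terms not containing $x$.
\item If $t$ is linear in a variable $y$ other than $x$, then so is $\Lambda_x t$.
\item If $f(y,c)$ is linear in $y$ and $x$ does not occur in $c$, then $\partial_x f(t,c)[v]=f(\partial_x t[v],c)$ and $\Lambda_x f(t,c)=f(\Lambda_x t,c)$.
\item If $f$ is bilinear, then $\partial_x f(s,t)[v]=f(\partial_x s[v],t)+f(s,\partial_x t[v])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (ii), (iv) and (v) are instances of [D.2]. Part (i) follows from [D.3] and [D.1]. For (iii), rule [D.4] shows that $\partial_y(\partial_x t[v])[w]$ is $\partial_x t[v]$ with $w$ in place of $y$. So $\partial_x t[v]$ is linear in $y$, and by (ii) so is $\Lambda_x t$.
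\end{proof}

In particular, substituting a term linear in $x$ into a linear argument gives a term linear in $x$, provided that $x$ occurs nowhere else. The linear maps form a subcategory $\Lin$, enriched in commutative monoids, in which the products of $\X$ are biproducts.

The next lemma is the reason that persistence never has to be assumed.

\begin{lemma}\label{persist}
Let $\sigma\colon A\to W$ be a map such that, for every object $C$, a map $g(w,c)$ on $W\x C$ which is linear in $w$ is determined by $g(\sigma(a),c)$. If $g(w,y,c)$ is linear in $w$ and $g(\sigma(a),y,c)$ is linear in $y$, then $g$ is linear in $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lin}, $\Lambda_y g$ is linear in $w$ and agrees with $g$ at $w=\sigma(a)$. Hence $\Lambda_y g=g$.
\end{proof}

\subsection{Tensor representation}

The following is the strong tensor and unit representation of \cite[\S3.2]{storage}.

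\begin{definition}
$\X$ {\bf has tensors} if there are bilinear maps $A\x B\to A\ox B$, written $(a,b)\mapsto a\ox b$, and a point $u\colon 0\to I$, such that:
\begin{enumerate}[{\bf [TR.1]}]
\item every $f(a,b,c)$ which is linear in $a$ and in $b$ equals $g(a\ox b,c)$ for a unique $g(t,c)$ linear in $t$;
\item every $f(c)$ equals $g(u,c)$ for a unique $g(i,c)$ linear in $i$.
\end{enumerate}
\end{definition}

Suppose $\X$ has tensors. By Lemma \ref{persist} and induction, linear maps out of any bracketed tensor product correspond to multilinear maps of its factors, with $u$ substituted for each factor $I$. It follows, as in \cite[\S3.2]{storage}, that $\Lin$ is symmetric monoidal. The tensor of linear maps is determined by $(h\ox k)(a\ox b)=h(a)\ox k(b)$, and the structural isomorphisms rebracket, permute, and delete $u$. Each coherence diagram commutes because it does so on pure tensors. By Lemma \ref{lin}(i), $h\ox k$ is additive in $h$ and in $k$. We usually suppress the associativity and unit isomorphisms.

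\subsection{Classifiers}

The first two of the following notions are from \cite{storage}.

\begin{definition}
A map $\ph\colon A\to SA$ is
\begin{enumerate}[(i)]
\item a {\bf classifier} if every $f(a)$ equals $h(\ph a)$ for a unique linear $h$;
\item a {\bf strong classifier} if every $f(b,a)$ equals $g(b,\ph a)$ for a unique $g(b,s)$ linear in $s$;
\item a {\bf bilinear classifier} if every $f(b,a)$ which is linear in $b$ equals $g(b,\ph a)$ for a unique bilinear $g(b,s)$.
\end{enumerate}
The linear maps are {\bf (strongly) classified} if every object has a (strong) classifier. $\X$ has {\bf bilinear classification} if every object has a bilinear classifier.
\end{definition}

By Lemma \ref{persist}, a strong classifier is persistent, and so is a bilinear classifier.

\begin{lemma}\label{unit}
If $\X$ has bilinear classification, then {\rm [TR.2]} holds with $I=S0$ and $u=\ph_0$, and every bilinear classifier is a classifier.
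\end{lemma}

\begin{proof}
The universal property of $u$ says that $G\mapsto G(u,-)$ is a bijection from bilinear maps $I\x B\to Z$ to linear maps $B\to Z$. Let $i\cdot z$ be the bilinear map $I\x Z\to Z$ with $u\cdot z=z$. Given $f(c)$, the term $i\cdot f(c)$ is linear in $i$ and equals $f(c)$ at $i=u$.

For uniqueness, let $g(i,c)$ be linear in $i$, and write $g(i,c)=G(i,\ph c)$ with $G$ bilinear. The bilinear maps $G(i,s)$ and $i\cdot G(u,s)$ agree at $i=u$, so they are equal. Hence $g(i,c)=i\cdot g(u,c)$. This proves [TR.2].

We now have bijections
\[\{h(s)\text{ linear}\}\cong\{G(i,s)\text{ bilinear}\}\cong\{g(i,a)\text{ linear in }i\}\cong\{f(a)\},\]
and their composite is $h\mapsto h\circ\ph$.
\end{proof}

\subsection{Linear idempotents}

If a linear idempotent $q$ splits in $\X$, as $q=m\circ r$ with $r\circ m=1$, then it splits in $\Lin$. Indeed $m(r(0))=0$, so by the chain rule the linear maps $Dm(-,r(0))$ and $Dr(-,0)$ also split $q$.

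In \cite{storage} the tensor product is obtained by splitting an idempotent. We do the same, but without strong classification it takes more work to see that the result is universal in every context.

\begin{proposition}\label{tensors}
If $\X$ has bilinear classification and linear idempotents split, then $\X$ has tensors.
\end{proposition}

\begin{proof}
By Lemma \ref{unit} only [TR.1] remains.

\emph{Step 1. There is a bilinear map $A\x B\to A\ox B$ such that every trilinear $H(a,b,y)$ equals $G(a\ox b,y)$ for a unique bilinear $G$.}

The map $\tau(a,b)=\Lambda_a\Lambda_b\,\ph(a,b)$ is bilinear. Let $q$ be the linear endomorphism of $S(A\x B)$ with $q\circ\ph=\tau$. Then
\[q(\tau(a,b))=\Lambda_a\Lambda_b\,q(\ph(a,b))=\Lambda_a\Lambda_b\,\tau(a,b)=\tau(a,b),\]
so $q$ is idempotent. Split it in $\Lin$ as $q=m\circ r$, through an object $A\ox B$. Put
\[a\ox b=r(\tau(a,b))=r(\ph(a,b)).\]
This is bilinear, and $m(a\ox b)=\tau(a,b)$.

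Given $H$, its linearity in $y$ gives a unique bilinear $F$ with $F(\ph(a,b),y)=H(a,b,y)$. Then
\[F(m(a\ox b),y)=F(\tau(a,b),y)=\Lambda_a\Lambda_b H=H,\]
so $G(t,y)=F(m(t),y)$ is a solution. Any solution $G$ has $G(r(s),y)=F(s,y)$, by the uniqueness of $F$, and hence $G(t,y)=F(m(t),y)$.

\emph{Step 2. Every $f(a,b,c)$ which is linear in $a$ and in $b$ equals $H(a,b,\ph c)$ for a unique trilinear $H$.}

Let $F\colon B\x S(A\x C)\to Z$ and $\sigma\colon A\x SC\to S(A\x C)$ be the bilinear maps with
\[F(b,\ph(a,c))=f(a,b,c),\qquad \sigma(a,\ph c)=\Lambda_a\,\ph(a,c).\]
Then $H(a,b,y)=F(b,\sigma(a,y))$ is trilinear, and $H(a,b,\ph c)=\Lambda_a f=f$.

For uniqueness, let $n\colon S(A\x C)\to A\ox SC$ be the linear map with $n(\ph(a,c))=a\ox\ph c$. Then $n(\sigma(a,\ph c))=\Lambda_a(a\ox\ph c)=a\ox\ph c$, so bilinear classification gives $n(\sigma(a,y))=a\ox y$. Let $H'$ be any solution. By Step 1, $H'(a,b,y)=G(a\ox y,b)$ with $G$ bilinear. The bilinear map $G(n(s),b)$ equals $f(a,b,c)$ at $s=\ph(a,c)$, so it is $F(b,s)$. Therefore
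\[H'(a,b,y)=G(n(\sigma(a,y)),b)=F(b,\sigma(a,y))=H(a,b,y).\]

\emph{Step 3.} Bilinear classification, Step 1 and Step 2 give, in turn, bijections between the maps $g(t,c)$ linear in $t$, the bilinear maps $G(t,y)$, the trilinear maps $H(a,b,y)$, and the maps $f(a,b,c)$ linear in $a$ and in $b$. Their composite sends $g$ to $g(a\ox b,c)$.
\end{proof}

\section{Tensor differential categories and forms}\label{sec:forms}

We now compare this structure with that of a tensor differential category. The comparison goes in both directions and makes no assumption on the modality.

A {\bf tensor differential category} $\Y$ is a symmetric monoidal category, enriched in commutative monoids compatibly with $\ox$, with the following further structure. There is a comonad $(S,\delta,\epsilon)$. Each $SA$ is naturally a cocommutative comonoid $(SA,\Delta,e)$, and $\delta$ is a morphism of comonoids. Finally there is a natural transformation $d\colon A\ox SA\to SA$ which satisfies the following rules, where $\gamma$ is the symmetry.
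\begin{enumerate}[{\bf [d.1]}]
\item $e\circ d=0$.
\item $\epsilon\circ d=1\ox e$.
\item $\Delta\circ d=\bigl((d\ox1)+(1\ox d)\circ(\gamma\ox1)\bigr)\circ(1\ox\Delta)$.
\item $\delta\circ d=d\circ(d\ox\delta)\circ(1\ox\Delta)$.
\item $d\circ(1\ox d)=d\circ(1\ox d)\circ(\gamma\ox1)$ \quad (the interchange rule).
\end{enumerate}
We always assume that $\Y$ has finite products. These are biproducts, with injections $\iota_0,\iota_1$. Put
\[p=\bigl((\pi_0\circ\epsilon)\ox S\pi_1\bigr)\circ\Delta\colon S(B\x A)\to B\ox SA.\]
The coKleisli category $\Y_S$ is a Cartesian differential category, in which the derivative of $f\colon SA\to B$ is $f\circ d\circ p$ \cite[Proposition 3.2.1]{CartDiff}. We say that $\X$ {\bf is the coKleisli category of} $\Y$ if there is an isomorphism $\X\cong\Y_S$ preserving products, sums and derivatives.

We call $\Y$ {\bf reduced} if $e\colon S0\to I$ is invertible. It is a {\bf storage} category if, in addition, all the maps
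\[\chi=(S\pi_0\ox S\pi_1)\circ\Delta\colon S(B\x A)\to SB\ox SA\]
are invertible.

\subsection{Forms}

When $\Y$ is not reduced, $\Y_S$ may have linear maps which do not come from $\Y$. For example, complex polynomial maps can be obtained from a modality on real vector spaces. This suggests the following definition and its name.

\begin{definition}
Let $\X$ have chosen tensors. A {\bf form} is a subcategory $\K\subseteq\Lin$, on the same objects, such that:
\begin{enumerate}[{\bf [F.1]}]
\item $\K$ contains the zero maps and the projections, and is closed under sums and pairing;
\item $\K$ contains the structural isomorphisms of $\ox$ and their inverses, and is closed under $\ox$.
\end{enumerate}
The form is {\bf classified} if each object $A$ has a map $\ph\colon A\to SA$ in $\X$ such that every $f(b,a)$ which is linear in $b$ equals $h(b\ox\ph a)$ for a unique $h\in\K(B\ox SA,Z)$.
\end{definition}

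Thus $\Lin$ is itself a form, and it is classified exactly when $\X$ has bilinear classification. Notice that the definition imposes no equation on $\ph$.

\begin{proposition}\label{form-to-diff}
A classified form $\K$ is a tensor differential category, and $\X$ is its coKleisli category. If $\K=\Lin$, it is reduced.
\end{proposition}

\begin{proof}
By [F.1] and [F.2], $\K$ is an additively enriched symmetric monoidal category with finite products. Taking $B=I$ and using [TR.2], we see that $h\mapsto h\circ\ph$ is a bijection $\K(SA,Z)\to\X(A,Z)$. So the inclusion $\K\to\X$ has a left adjoint with unit $\ph$. This induces a comonad $S$ on $\K$. Since the inclusion is the identity on objects, $h\mapsto h\circ\ph$ is an isomorphism $\K_S\cong\X$. It preserves products and sums.

The comonad satisfies the equations in the first row below. We define maps $\Delta$, $e$ and $d$ of $\K$ by those in the second row; $d$ exists because $D\ph(v,a)$ is linear in $v$.
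\begin{equation}\label{structure}
\begin{aligned}
(Sh)(\ph a)&=\ph(ha), & \epsilon(\ph a)&=a, & \delta(\ph a)&=\ph(\ph a),\\
\Delta(\ph a)&=\ph a\ox\ph a, & e(\ph a)&=u, & d(v\ox\ph a)&=D\ph(v,a).
\end{aligned}
\end{equation}
To prove two maps of $\K$ equal, it is enough to compare them on $\ph a$, on $v\ox\ph a$, or on $w\ox v\ox\ph a$, according to their domain. The last case uses [TR.1], with $a$ as the context.

The comonoid laws follow at once. For instance, both sides of coassociativity send $\ph a$ to $\ph a\ox\ph a\ox\ph a$. For $h\in\K$, the maps $\Delta\circ Sh$ and $(Sh\ox Sh)\circ\Delta$ both send $\ph a$ to $\ph(ha)\ox\ph(ha)$. The maps $\Delta\circ\delta$ and $(\delta\ox\delta)\circ\Delta$ both send it to $\ph(\ph a)\ox\ph(\ph a)$. The maps $e\circ Sh$ and $e\circ\delta$ send it to $u$. So $\Delta$ and $e$ are natural, and $\delta$ is a morphism of comonoids.

Write $\dot\ph=d(v\ox\ph a)=\partial_a\ph(a)[v]$. By Lemma \ref{lin}(iv), $k(\dot\ph)=\partial_a k(\ph a)[v]$ for every linear $k$. Hence
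\begin{align*}
(Sh)(\dot\ph)&=\partial_a\ph(ha)[v]=D\ph(hv,ha)=d\bigl(hv\ox(Sh)(\ph a)\bigr),\\
e(\dot\ph)&=\partial_a u[v]=0,\\
\epsilon(\dot\ph)&=\partial_a a[v]=v,\\
\Delta(\dot\ph)&=\partial_a(\ph a\ox\ph a)[v]=\dot\ph\ox\ph a+\ph a\ox\dot\ph,\\
\delta(\dot\ph)&=\partial_a\ph(\ph a)[v]=D\ph(\dot\ph,\ph a)=d\bigl(\dot\ph\ox\delta(\ph a)\bigr).
\end{align*}
These are the naturality of $d$ and rules [d.1]--[d.4]. Since $d(w\ox s)$ is linear in $s$, we also have
\begin{equation}\label{second}
d\bigl(w\ox d(v\ox\ph a)\bigr)=\partial_a\,d(w\ox\ph a)[v]=\partial_a(\partial_a\ph(a)[w])[v].
\end{equation}
By [D.4] this is symmetric in $v$ and $w$, which is [d.5].

Next, $p(\ph(v,a))=v\ox\ph a$. So for $h\in\K(SA,Z)$,
\[(h\circ d\circ p)(\ph(v,a))=h(\dot\ph)=D(h\circ\ph)(v,a).\]
Thus the isomorphism $\K_S\cong\X$ preserves derivatives.

Finally, if $\K=\Lin$, the points $\ph_0$ of $S0$ and $u$ of $I$ are both classifiers of $0$. The linear map $e$ sends the first to the second, so it is invertible.
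\end{proof}

\subsection{CoKleisli categories}

For the converse, let $\Y$ be a tensor differential category and put $\X=\Y_S$. A term $t$ of $\X$, of type $A$ in context $C$, has an underlying map $\sem t\colon SC\to A$ in $\Y$. Let $J\colon\Y\to\X$ be the functor $h\mapsto h\circ\epsilon$, and write $h(t)$ for $(Jh)(t)$.

Define maps $\ph\colon A\to SA$, $\ox\colon A\x B\to A\ox B$ and $u\colon0\to I$ in $\X$ by giving their underlying maps: these are $1_{SA}$, $((\pi_0\circ\epsilon)\ox(\pi_1\circ\epsilon))\circ\Delta$ and $e$. Since $S\sem t\circ\delta$ is always a morphism of comonoids, we have
\[\sem{h(t)}=h\circ\sem t,\quad \sem{\ph t}=S\sem t\circ\delta,\quad \sem{s\ox t}=(\sem s\ox\sem t)\circ\Delta,\quad \sem u=e.\]
It follows that $(h\ox k)(s\ox t)=h(s)\ox k(t)$. By the comonoid laws, the structural isomorphisms of $\Y$ rebracket, permute, and delete $u$. Moreover $\sem{b\ox\ph a}=p$, the equations \eqref{structure} hold, and
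\begin{equation}\label{derivative}
f(a)=\sem f(\ph a),\qquad Df(v,a)=\sem f\bigl(d(v\ox\ph a)\bigr).
\end{equation}
By \eqref{derivative} and [d.2], every $Jh$ is linear.

Part (i) of the next lemma is in substance the comparison of fibrations in \cite{CGLP}. We give a proof to make plain that it uses no Seely isomorphism.

\begin{lemma}\label{context}~
\begin{enumerate}[(i)]
\item Every $f(b,a)$ which is linear in $b$ equals $h(b\ox\ph a)$ for a unique $h\in\Y(B\ox SA,Z)$, and every map of this shape is linear in $b$.
\item Every $f(b',b,a)$ which is linear in $b'$ and in $b$ equals $k(b'\ox b\ox\ph a)$ for a unique $k\in\Y(B'\ox B\ox SA,Z)$, and every map of this shape is linear in $b'$ and in $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=d\circ(\iota_0\ox S\iota_1)\colon B\ox SA\to S(B\x A)$. Expand $p\circ j$ by [d.3]. By [d.2] and the counit law, the first summand is $(\pi_0\circ\iota_0)\ox S(\pi_1\circ\iota_1)=1$. The second contains $S\pi_1\circ d=d\circ(\pi_1\ox S\pi_1)$. It therefore has $\pi_1\circ\iota_0=0$ as a tensor factor, and vanishes. Thus $p\circ j=1$.

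(i) By \eqref{derivative}, $\Lambda_b f=\sem f(j(b\ox\ph a))$, that is, $\sem{\Lambda_b f}=\sem f\circ j\circ p$. So $f$ is linear in $b$ if and only if $\sem f$ factors through the split epimorphism $p$. This is the claim.

(ii) By (i), $b\ox a=(1\ox\epsilon)(b\ox\ph a)$ is linear in $b$. By symmetry it is bilinear. Again by (i), the maps $f(b',b,a)$ linear in $b'$ are the maps $h(b'\ox\ph(b,a))$, with $h$ unique. For such a map,
\[\Lambda_b f=h\bigl(b'\ox\Lambda_b\,\ph(b,a)\bigr)=h\bigl(b'\ox(j\circ p)(\ph(b,a))\bigr).\]
So $f$ is linear in $b$ if and only if $h=h\circ(1\ox(j\circ p))$. This holds if and only if $h=k\circ(1\ox p)$ for some $k$, which is then unique.
\end{proof}

\begin{proposition}\label{diff-to-form}
$\Y_S$ has tensors, and the image of $J$ is a classified form. If $\Y$ is reduced, $J$ is an isomorphism of tensor differential categories from $\Y$ to $\Lin$.
\end{proposition}

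\begin{proof}
Comparing Lemma \ref{context}(ii) with Lemma \ref{context}(i) for the object $B'\ox B$ gives [TR.1]. By (i), the maps linear in $i\in I$, with context $A$, correspond to $\Y(I\ox SA,Z)\cong\Y(SA,Z)=\X(A,Z)$. This correspondence is substitution of $u$ for $i$, which gives [TR.2].

The functor $J\colon\Y\to\Lin$ is the identity on objects and preserves sums and products. It is strict symmetric monoidal, as one sees on pure tensors. So its image is a form, and this form is classified by Lemma \ref{context}(i).

The same lemma, with $A=0$, identifies $\Lin(B,Z)$ with $\Y(B\ox S0,Z)$, and $Jh$ with $h\circ(1\ox e)$. If $e\colon S0\to I$ is invertible, $J$ is therefore an isomorphism onto $\Lin$. It preserves the modality and $d$, because these satisfy \eqref{structure} on both sides.
\end{proof}

\subsection{Removing the form}

A form is extra structure. We now give two situations in which it can be replaced by $\Lin$. Say that $\X$ has {\bf linear equalizers} if each parallel pair of linear maps has an equalizer in $\X$ which is a linear map. The argument is modelled on the proof that a finitely presented flat module is projective.

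\begin{proposition}\label{remove}
Suppose that $\X$ has tensors and a classified form. If the linear maps of $\X$ are classified, or if $\X$ has linear equalizers, then $\X$ has bilinear classification.
\end{proposition}

\begin{proof}
Let $\K$ be the form, with its maps $\ph\colon A\to SA$, and let $o=\ph_0$ be the point of $S0$. Fix $A$. Define linear maps $g,h\colon SA\to SA\ox S0$ as follows: $g$ is the map of $\K$ with $g(\ph a)=\ph a\ox o$, and $h(s)=s\ox o$. Then $g\circ\ph=h\circ\ph$.

For a linear map $k\colon B\ox SA\to Z$, let $\hat k$ be the unique map of $\K$ which agrees with $k$ on $b\ox\ph a$. Since $\K$ is classified at $0$, we can write $k(w)=k_0(w\ox o)$ with $k_0\in\K$. Then $k=k_0\circ(1\ox h)$. The map $k_0\circ(1\ox g)$ lies in $\K$ and agrees with $k$ on $b\ox\ph a$, so it is $\hat k$. Hence, for linear $m\colon E\to SA$,
\begin{equation}\label{hat}
g\circ m=h\circ m\quad\Longrightarrow\quad k\circ(1\ox m)=\hat k\circ(1\ox m).
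\end{equation}
The same holds with the factor $B$ omitted.

We claim that there are a map $\psi\colon A\to E$ and linear maps $m\colon E\to SA$ and $r\colon SA\to E$ with
\[m\circ\psi=\ph,\qquad r\circ\ph=\psi,\qquad g\circ m=h\circ m,\qquad r\circ m=1.\]
In both cases we choose $\psi$ and $m$, and let $r$ be the map of $\K$ with $r\circ\ph=\psi$.

If linear maps are classified, let $\psi$ be a classifier and $m$ the linear map with $m\circ\psi=\ph$. The last two equations hold after composing with $\psi$, so they hold.

If there are linear equalizers, let $m$ be the equalizer of $g$ and $h$, and factor $\ph$ as $m\circ\psi$. The linear map $k=m\circ r$ satisfies $k\circ\ph=\ph$, so $\hat k=1$. By \eqref{hat}, $m\circ r\circ m=m$. Since $m$ is monic, $r\circ m=1$. This proves the claim.

We show that $\psi$ is a bilinear classifier. Let $f(b,a)$ be linear in $b$, and let $F\in\K$ satisfy $F(b\ox\ph a)=f(b,a)$. The linear map $F\circ(1\ox m)$ sends $b\ox\psi a$ to $f(b,a)$. Suppose $l\colon B\ox E\to Z$ is any linear map which does so, and put $k=l\circ(1\ox r)$. Then $\hat k=F$, and \eqref{hat} gives $l=k\circ(1\ox m)=F\circ(1\ox m)$.
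\end{proof}

\section{CoKleisli categories of tensor differential categories}\label{sec:main}

We can now assemble the characterization. We then show by examples that its hypotheses are needed, and return to the interchange rule.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\X$ be a Cartesian differential category.
\begin{enumerate}[(i)]
\item $\X$ is the coKleisli category of a tensor differential category if and only if it has tensors and, for some choice of these, a classified form.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $\X$ has tensors and bilinear classification;
\item $\X$ is the coKleisli category of a reduced tensor differential category;
\item $\X$ is the coKleisli category of a tensor differential category, and its linear maps are classified.
\end{enumerate}
When they hold, $\Lin$ is, up to isomorphism, the unique reduced tensor differential category with coKleisli category $\X$. It is a storage category if and only if the linear maps are strongly classified.
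\item If linear idempotents split, bilinear classification alone implies the conditions in (ii).
\item If $\X$ has linear equalizers, it is the coKleisli category of a tensor differential category if and only if it has bilinear classification.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Propositions \ref{form-to-diff} and \ref{diff-to-form}.

In (ii), (a) implies (b) by Proposition \ref{form-to-diff} with $\K=\Lin$. Under (b), Proposition \ref{diff-to-form} identifies the tensor differential category with $\Lin$. This gives the uniqueness, and shows that the linear maps are classified, which is (c). Finally (c) implies (a) by (i) and Proposition \ref{remove}.

For the statement on storage, note that $\chi(\ph(b,a))=\ph b\ox\ph a$. Linear maps $k\colon SB\ox SA\to Z$ correspond to the maps $g(b,s)=k(\ph b\ox s)$ which are linear in $s$, by bilinear classification at $B$. Linear maps $S(B\x A)\to Z$ correspond to arbitrary maps $B\x A\to Z$. Under these bijections, composition with $\chi$ becomes $g\mapsto g(b,\ph a)$. By the Yoneda lemma in $\Lin$, all the maps $\chi$ are invertible if and only if all the maps $\ph$ are strong classifiers. This suffices, since classifiers are unique up to linear isomorphism.

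Part (iii) is Proposition \ref{tensors}. In (iv), necessity follows from (i) and Proposition \ref{remove}. Sufficiency follows from (iii), since a linear idempotent is split by its equalizer with the identity.
\end{proof}

Strong classifiers are bilinear classifiers. So the main theorem of \cite{storage} is a special case, now without persistence and with the splitting hypothesis weakened to a necessary one.

\begin{corollary}\label{cor}
Suppose that the linear maps of $\X$ are strongly classified. Then $\X$ is the coKleisli category of a tensor differential category if and only if it has tensors. In that case $\Lin$ is a tensor differential storage category satisfying the interchange rule. This is so whenever linear idempotents split.
\end{corollary}

\subsection{Separating examples}

The examples are built from opposites of module categories. A modality is then a monad $T$ for which each $TV$ is a commutative algebra, and $d\colon TV\to V\ox TV$ is a derivation. Maps $A\to Z$ of the coKleisli category are module maps $Z\to TA$. By Lemma \ref{context}, maps $B\x A\to Z$ linear in $B$ are module maps $Z\to B\ox TA$.

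The symmetric algebra monad $\Sym$ is a storage modality \cite{diffl}. We write $\PP$ for its coKleisli category over $\Q$, the category of polynomial maps.

\begin{example}[Bilinear classification need not be strong]
The free $C^\infty$-ring monad makes the opposite of real vector spaces a tensor differential category \cite{diffl,smooth}. It is reduced, since $T0=\mathbb R$. It is not a storage category, since $C^\infty(\mathbb R)\ox C^\infty(\mathbb R)\to C^\infty(\mathbb R^2)$ is not onto. So its coKleisli category has bilinear classification and split linear idempotents, but its linear maps are not strongly classified. Theorem \ref{main}(iii) applies to it, and the theorem of \cite{storage} does not.
\end{example}

\begin{example}[Strong classification need not give tensors]
Let $\X$ be the full subcategory of $\PP\x\PP$ on the pairs $(V,W)$ for which either $\dim V\le\dim W\le2\dim V<\infty$, or both dimensions are countably infinite. These objects are closed under finite products and under $(V,W)\mapsto(\Sym V,\Sym W)$. So $\X$ is a Cartesian differential category with strongly classified linear maps.

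Put $A=(\Q,\Q^2)$ and $Z=(\Q,\Q)$. The linear endomorphisms of $Z$ form the ring $\Q\x\Q$. As modules over this ring, the linear maps $(V,W)\to Z$ form $V\x W$, and the bilinear maps $A\x A\to Z$ form $\Q\x\Q^4$. A tensor $A\ox A$ would therefore have dimensions $(1,4)$, and $\X$ has no such object. So $\X$ is not the coKleisli category of any tensor differential category. The splitting hypothesis of \cite{storage} cannot simply be deleted.
\end{example}

\begin{example}[Classification need not be bilinear]
The points of an object $A$ of $\PP$ form the dual space $A^*$. Let $\X$ have the objects of $\PP$, and let a map $F\colon A\to Z$ be an arbitrary family of maps $F_x\in\PP(A,Z)$, indexed by $x\in A^*$. One may think of a polynomial germ chosen at each point. Put
\[(G\circ F)_x=G_{F_x(x)}\circ F_x,\qquad (DF)_{(v,x)}=D(F_x).\]
Identities and projections are constant families, and sums and pairings are taken at each index. At each index, every axiom of a Cartesian differential category reduces to the same axiom in $\PP$.

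We have $(\Lambda_bF)_{(y,x)}=\Lambda_b(F_{(0,x)})$. So $F(b,a)$ is linear in $b$ exactly when $F_{(y,x)}$ is independent of $y$ and linear in $b$. It follows that $\X$ has the same linear and bilinear maps as $\PP$, and that the tensors of $\PP$ are tensors in $\X$. Also
\[\X(A,Z)=\Hom(Z,\Pi_A),\qquad\text{where }\Pi_A=\textstyle\prod_{x\in A^*}\Sym A.\]
So the linear maps are classified by $\Pi_A$, and cokernels of vector spaces provide linear equalizers.

However, restriction of bilinear maps along this classifier is induced by the canonical map
\[B\ox\Pi_A\longrightarrow\textstyle\prod_{x\in A^*}(B\ox\Sym A).\]
For $A=\Q$ and $B$ infinite dimensional, its image misses any family $(b_x\ox1)$ in which the $b_x$ are linearly independent. By Lemma \ref{unit}, $\X$ does not have bilinear classification. By Theorem \ref{main}(iv), it is not the coKleisli category of any tensor differential category.
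\end{example}

\begin{example}[Forms are needed]\label{ex:forms}
Let $R$ be either $\mathbb F_2[t]/(t^2)$, or $\mathbb Z/4$ with $t=2$. In both cases $2t=t^2=0$. So in any commutative $R$-algebra the solutions of $tx^4=tx^2$ form a subalgebra. The free algebra satisfying this identity on an $R$-module $V$ is therefore
\[TV=\Sym_R V\big/\bigl(t(v^4-v^2):v\in V\bigr).\]
The usual derivation kills each $t(v^4-v^2)$. So it descends to the quotient monad $T$, and [d.1]--[d.5] descend with it. This modality is reduced, as $T0=R$.

Let $\X_R$ be the full subcategory of its coKleisli category on the free modules. It is a Cartesian differential category with tensors. Its linear idempotents split, because projective modules over a local ring are free. It also has the existence half of bilinear classification. Indeed, if $W$ is a free module mapping onto $TA$, then every module map $Z\to B\ox TA$ with $Z$ free lifts to $B\ox W$.

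Now consider $M=\X_R(R,R)=R[x]/(t(x^4-x^2))$. The element $x^4-x^2$ is killed by $t$. It is not in $tM$, since $M/tM=\mathbb F_2[x]$. A projective $R$-module has no such element, so $M$ is not projective. For any $\ph\colon R\to W$ in $\X_R$, composition with $\ph$ is an $R$-linear map from the free module $\Lin(W,R)=W$ to $M$. It cannot be bijective, so the object $R$ has no classifier. Thus $\X_R$ does not have bilinear classification.

For $R=\mathbb F_2[t]/(t^2)$, the category $\X_R$ \emph{is} nevertheless a coKleisli category. Take the free modules to be the $R\ox V$, for $\mathbb F_2$-vector spaces $V$. Then $V\mapsto T(R\ox V)$ is a monad on these vector spaces, with the derivation $T(R\ox V)\to V\ox T(R\ox V)$ above. Rules [d.1]--[d.3] and [d.5] are unchanged. The two sides of [d.4] are $R$-derivations which agree on generators. This is a tensor differential category with coKleisli category $\X_R$.

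For $R=\mathbb Z/4$, the category $\X_R$ is \emph{not} the coKleisli category of any tensor differential category. If $\K$ were a classified form, the inverse of the bijection $\K(SR,R)\to M$ would be an additive section of the map $\Lin(SR,R)\to M$. Additive maps of $\mathbb Z/4$-modules are linear, so $M$ would be projective.

So bilinear classification is not necessary in Theorem \ref{main}(i), and its existence half is not sufficient, even when there are tensors and linear idempotents split.
\end{example}

\subsection{The interchange rule}

In \cite{storage} the interchange rule is shown to be necessary for exact storage modalities. Lemma \ref{context} removes both restrictions.

\begin{proposition}
Let $\Y$ satisfy the definition of a tensor differential category, except possibly for {\rm [d.5]}. Then $\Y_S$, with the operator $f\mapsto f\circ d\circ p$, is a Cartesian differential category if and only if {\rm [d.5]} holds.
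\end{proposition}

\begin{proof}
Sufficiency is the result of \cite{CartDiff} quoted in Section \ref{sec:forms}. Conversely, suppose that $\Y_S$ is a Cartesian differential category. Lemma \ref{context} and the formulas before it used [d.5] only through this fact, so they remain valid. Hence \eqref{second} holds in $\Y_S$. By [D.4], the two sides of [d.5] agree on $w\ox v\ox\ph a$. They are equal by the uniqueness in Lemma \ref{context}(ii).
\end{proof}

The last example shows that this is a real restriction. It treats derivations by means of square-zero extensions, as in \cite{BLO}.

\begin{example}[The interchange rule is independent]
Call a \emph{model} a commutative $\Q$-algebra with an arbitrary binary operation $f_w$ for each finite word $w$ in the letters $1,2$. Let $TV$ be the free model on a vector space $V$. If $M$ is a model and $N$ is an $M$-module, the square-zero extension $M\oplus N$ is a model, with
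\[f_w\bigl((x,m),(y,n)\bigr)=\bigl(f_w(x,y),\ f_{w1}(x,y)m+f_{w2}(x,y)n\bigr).\]
So there is a unique homomorphism $(1,d)\colon TV\to TV\oplus(V\ox TV)$ with $dv=v\ox1$ for $v\in V$. Rules [d.1]--[d.3] hold by construction. Paired with the multiplication of the monad, the two sides of [d.4] are homomorphisms $TTV\to TV\oplus(V\ox TV)$. They agree on generators, so they are equal. Naturality of $d$ follows in the same way.

Let $V$ have basis $x,y$, and let $f$ be the operation of the empty word. In $(1\ox d)(df(x,y))$, the coefficients of $x\ox y$ and $y\ox x$ are $f_{12}(x,y)$ and $f_{21}(x,y)$. These differ in $TV$, since they differ in a model in which $f_{12}$ is constantly $1$ and $f_{21}$ is constantly $0$. So [d.5] fails, and the coKleisli category is not a Cartesian differential category under this operator.
\end{example}

\begin{thebibliography}{99}

\bibitem{revisited} R.F. Blute, J.R.B. Cockett, J.-S.P. Lemay, R.A.G. Seely. Differential categories revisited. \emph{Applied Categorical Structures} 28 (2020). arXiv:1806.04804.

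\bibitem{diffl} R.F. Blute, J.R.B. Cockett, R.A.G. Seely. Differential categories. \emph{Mathematical Structures in Computer Science} 16 (2006), 1049--1083.

\bibitem{CartDiff} R.F. Blute, J.R.B. Cockett, R.A.G. Seely. Cartesian differential categories. \emph{Theory and Applications of Categories} 22 (2009), 622--672.

\bibitem{storage} R. Blute, J.R.B. Cockett, R.A.G. Seely. Cartesian differential storage categories. \emph{Theory and Applications of Categories} 30 (2015), 620--686. arXiv:1405.6973.

\bibitem{BLO} R. Blute, R.B.B. Lucyshyn-Wright, K. O'Neill. Derivations in codifferential categories. \emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques} 57 (2016).

\bibitem{CL} J.R.B. Cockett, J.-S.P. Lemay. Linearizing combinators. arXiv:2010.15490.

\bibitem{CGLP} G. Cruttwell, J. Gallagher, J.-S.P. Lemay, D. Pronk. Monoidal reverse differential categories. arXiv:2203.12478.

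\bibitem{smooth} G.S.H. Cruttwell, J.-S.P. Lemay, R.B.B. Lucyshyn-Wright. Integral and differential structure on the free $C^\infty$-ring modality. arXiv:1902.04555.

\bibitem{GL} R. Garner, J.-S.P. Lemay. Cartesian differential categories as skew enriched categories. \emph{Applied Categorical Structures} 29 (2021). arXiv:2002.02554.

\bibitem{IL} S. Ikonicoff, J.-S.P. Lemay. Cartesian differential comonads and new models of Cartesian differential categories. arXiv:2108.04304.

\bibitem{Kol} J. Koleilat. A fibrational perspective on differential linear logic. arXiv:2605.07858.

\end{thebibliography}

\end{document}
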